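\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\al}[1]{\mathbf{#1}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\proj}{\mathrm{proj}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cg}{Cg}
\let\hat=\widehat
\let\bar=\overline
\let\phi=\varphi

\begin{document}

\title[Dualizability from split centralizers]
{A short proof of dualizability from split centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kearnes and Szendrei that
a parallelogram term and the split centralizer condition together
make a finite algebra dualizable. The proof uses one character of a
finite abelian group in place of the modules of the original argument.
It also shows that the split centralizer condition is not necessary
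for dualizability, even in residually small Maltsev varieties.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A finite algebra $\al A$ is \emph{dualizable} if homomorphisms into
$\al A$ give rise to a natural duality, in the sense of
\cite{clark-davey}, for the quasivariety $\SP(\al A)$. In congruence
distributive varieties the dualizable algebras are those with a near
unanimity term \cite{dhm}. In congruence modular varieties a
parallelogram term is necessary \cite{moore}, but it is not
sufficient. Kearnes and Szendrei \cite{ks} found an additional
condition that does suffice. Their theorem covers all finite modules,
and all finite groups and rings in residually small varieties; further
applications appear in \cite{kms}.

We recall their condition. Let $\al S$ be a subalgebra of $\al A$.
A \emph{relevant triple} $(\delta,\theta,\nu)$ of $\al S$ consists of
a completely meet irreducible congruence $\delta$, its upper cover
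$\theta$, and the centralizer $\nu=(\delta:\theta)$, subject to the
requirement that $\theta/\delta$ be abelian. It is \emph{split} if
$\al S$ has congruences $\alpha,\beta,\kappa$ with
\begin{enumerate}
\item[(i)] $\al S/\kappa\in\SP(\al A)$,
\item[(ii)] $\beta\le\delta$,
\item[(iii)] $\alpha\wedge\beta=\kappa$,
\item[(iv)] $\alpha\vee\beta=\nu$, and
\item[(v)] $[\alpha,\alpha]\le\kappa$.
\end{enumerate}
The \emph{split centralizer condition} for $\al A$ asks that all
relevant triples of all subalgebras of $\al A$ be split.
We prove the following form of \cite[Theorem~1.1]{ks}, with an
explicit bound on arities.

\begin{thm}\label{thm-main}
Let $\al A$ be a finite algebra with $s$ elements that has a
$k$-parallelogram term and satisfies the split centralizer condition.
Then $\al A$ is dualizable. In fact, it is dualized by its compatible
relations of arity at most
\[
r:=\max\bigl(k-1,\ (s\cdot(s+1)!)^2\bigr).
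\]
\end{thm}

The proof in \cite{ks} starts from the structure theorem for critical
relations in \cite{parallelogram} and replaces each critical relation
by an auxiliary relation that has an abelian congruence of bounded
index. It then develops a correspondence between subalgebras and
submodules over a matrix ring, and invokes a bound on subdirectly
irreducible modules to drive an induction on the auxiliary relations.

Our proof needs neither the auxiliary relations nor the modules, and
it does not quote the structure theorem. We take a smallest set of $n$
homomorphisms on which duality fails. The failure is visible in a
single congruence class, where one character of an abelian group
detects it. If $n$ is large, this character treats some $s+2$ of the
homomorphisms alike, so it sees only their sum. The split centralizer
condition lets us compute that sum from $s$ homomorphisms into $\al A$.
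These, together with one of the original $s+2$ and the remaining
$n-s-2$, form a smaller set on which duality fails.

Three ingredients are borrowed. Lemma~\ref{lm-common} is a version of
the part of \cite[Theorems~2.5 and~4.1]{parallelogram} that we need,
and the direct proof we give uses ideas from that paper. The operation
$*$ in Lemma~\ref{lm-lift} comes from \cite[Claim~3.2]{ks}. Adding up
coordinates that behave alike is the idea of \cite[Lemma~5.2]{ks},
and also of Gillibert's proof \cite{gillibert} for abelian algebras.
What is new is the use of a character and a minimal counterexample
to join these ingredients.

Section~\ref{prelim} lists the results we quote. The two lemmas are
proved in Sections~\ref{reduc} and~\ref{sums}, and
Theorem~\ref{thm-main} in Section~\ref{mainthm-sec}.
Section~\ref{appl}, which is not needed for the proof, gives a
12-element counterexample to the conjecture of \cite[Section~1]{ks}
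that in residually small varieties with a parallelogram term the split
centralizer condition is necessary for dualizability.

\section{Preliminaries}\label{prelim}

We write $[n]$ for $\{1,\dots,n\}$, $u_i$ for the $i$-th entry of a
tuple $u$, and $\Cg(u,v)$ for the congruence generated by $(u,v)$.
The class $\SP(\al A)$ is understood to be closed under isomorphism.
If $\rho$ is a congruence of $\al S$, then $\al S^m(\rho)$ is the
subalgebra of $\al S^m$ consisting of the tuples whose entries all lie
in one $\rho$-class.

\subsection{The Modular Commutator and Difference Terms}

Our reference is \cite{fm}. In a congruence modular variety the
commutator is symmetric, distributes over joins, and satisfies
$[\alpha,\beta]\le\alpha\wedge\beta$. The centralizer
$(\delta:\theta)$ is the largest $\gamma$ with
$[\gamma,\theta]\le\delta$. If $\pi$ is a surjective homomorphism and
$\delta\le\theta$ are congruences of its image, then
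\begin{equation}\label{eq-pullback}
\pi^{-1}\bigl((\delta:\theta)\bigr)
=\bigl(\pi^{-1}(\delta):\pi^{-1}(\theta)\bigr).
\end{equation}

\begin{thm}[From {\cite[Chapter~5 and Theorem~6.2]{fm}}]\label{thm-d}
A congruence modular variety has an idempotent ternary term $d$
(a difference term) such that the following hold whenever $\alpha$ is
an abelian congruence of a member $\al S$.
\begin{enumerate}
\item[{\rm(1)}] For each $o\in S$, the class $o/\alpha$ is an abelian
group with zero $o$ under $u+v:=d(u,o,v)$, and $d(u,v,w)=u-v+w$ in
this group.
\item[{\rm(2)}] $d\colon\al S^3(\alpha)\to\al S$ is a homomorphism.
\item[{\rm(3)}] $\alpha\vee\beta=\alpha\circ\beta$ for every
congruence $\beta$ of $\al S$.
\end{enumerate}
\end{thm}

Fix $d$, and define idempotent terms $t_m(x_1,\dots,x_m)$ by
$t_1:=x_1$ and $t_m:=d(t_{m-1},x_1,x_m)$. For abelian $\alpha$,
induction on $m$ shows that $t_m\colon\al S^m(\alpha)\to\al S$ is a
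homomorphism, and that for $u\in\al S^m(\alpha)$
\begin{equation}\label{eq-sum}
t_m(u)=u_1+\dots+u_m\quad\text{in the group $u_1/\alpha$ with zero $u_1$.}
\end{equation}

\subsection{Compatible Relations, Evaluations, and Dualizability}

A \emph{compatible relation} of $\al A$ is the universe of a
subalgebra of a finite power of $\al A$. A map
$f\colon\Hom(\al B,\al A)\to A$ \emph{preserves} an $n$-ary relation
$R$ if $(f(x_1),\dots,f(x_n))\in R$ whenever the homomorphism
$(x_1,\dots,x_n)\colon\al B\to\al A^n$ has its image in $R$.
We say that $f$ is an \emph{evaluation on} a set
$Y\subseteq\Hom(\al B,\al A)$ if there is $b\in B$ with $f(x)=x(b)$
for all $x\in Y$.

\begin{thm}[Duality Compactness \cite{willard,zadori}; see
{\cite[Theorem~2.2.11]{clark-davey}}]\label{thm-WZ}
Let $\mathcal R$ be a finite set of compatible relations of a finite
algebra $\al A$. Suppose that for every finite $\al B\in\SP(\al A)$,
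every map $\Hom(\al B,\al A)\to A$ that preserves the relations in
$\mathcal R$ is an evaluation on $\Hom(\al B,\al A)$. Then
$(A;\mathcal R)$, with the discrete topology, dualizes $\al A$.
\end{thm}

The image of $(x_1,\dots,x_n)$ is itself a compatible relation. Hence
a map that preserves all compatible relations of arity at most $r$ is
an evaluation on every set of at most $r$ homomorphisms.

\subsection{Algebras with Parallelogram Terms}

Let $1\le\ell<k$. An \emph{$(\ell,k-\ell)$-parallelogram term} for
$\al A$ is a $(k+3)$-ary term $P$ such that $\al A$ satisfies
\begin{equation}\label{eq-P}
\begin{aligned}
P(x,x,y;\,y,\dots,y,z,y,\dots,y)&=y &&\text{for $1\le j\le\ell$,}\\
P(y,x,x;\,y,\dots,y,z,y,\dots,y)&=y &&\text{for $\ell<j\le k$,}
\end{aligned}
\end{equation}
where $z$ is the $j$-th of the last $k$ arguments. Such a term, for
any $\ell$, is called a \emph{$k$-parallelogram term}.

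\begin{thm}[From {\cite[Theorem~3.5]{parallelogram}} and
{\cite{bimmvw}}]\label{thm-par}
An algebra with a $k$-parallelogram term has a $(1,k-1)$-parallelogram
term, and it generates a congruence modular variety.
\end{thm}

For the rest of the paper $\al A$ is a finite algebra with $s$
elements and $P$ is a $(1,k-1)$-parallelogram term for $\al A$.

\section{Reduction to a Common Centralizer}\label{reduc}

The lemma in this section does not use the split centralizer condition.

\begin{lm}\label{lm-common}
Let $n\ge\max(3,k)$, $\al C\le\al A^n$, and $a\in A^n\setminus C$.
Assume that for each $i\in[n]$ some $c^i\in C$ agrees with $a$ outside
coordinate $i$. Then the algebras $\al S_i:=\proj_i(\al C)$ have
relevant triples $(\delta_i,\theta_i,\nu_i)$ such that
\begin{enumerate}
\item[{\rm(1)}] no $c\in C$ satisfies $c_i\equiv_{\delta_i}a_i$ for
all $i$;
\item[{\rm(2)}] the congruence $\hat\nu:=\proj_i^{-1}(\nu_i)$ of
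$\al C$ is the same for all $i$;
\item[{\rm(3)}] $N:=\{c\in C: c_i\equiv_{\nu_i}a_i\text{ for all }i\}$
is nonempty, and hence is a $\hat\nu$-class.
\end{enumerate}
\end{lm}

\begin{proof}
We have $a_i=c^j_i\in S_i$ for $j\ne i$. Let $\al M$ be maximal among
the subalgebras of $\prod_{i=1}^n\al S_i$ that contain $C$ and omit
$a$. Put $(u,v)\in\delta_i$ if $M$ contains tuples with $i$-th entries
$u$ and $v$ that agree in all other coordinates. This is a reflexive,
symmetric, compatible relation of $\al S_i$.

\begin{clm}\label{clm-delta}
$M$ is closed under replacing the $i$-th entry of a tuple by a
$\delta_i$-related element. Moreover, $\delta_i$ is a completely meet
irreducible congruence with upper cover
$\theta_i:=\delta_i\vee\Cg(a_i,c^i_i)$.
\end{clm}

\noindent{\it Proof of Claim~\ref{clm-delta}.}
We may assume $i=1$. Write tuples as $(u,p)$ with $u\in S_1$ and
$p\in\prod_{j>1}S_j$, and let $a=(a_1,a')$. For a reflexive compatible
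relation $\rho$ of $\al S_1$, the set
\[
M_\rho:=\{(u,p): (u,v)\in\rho\text{ and }(v,p)\in M\text{ for some }v\}
\]
is a subuniverse containing $M$. By maximality, $M_\rho=M$ or
$a\in M_\rho$.

Suppose that $a\in M_{\delta_1}$. Then $M$ contains three tuples of
the form $(v,a')$, $(v,q)$, $(a_1,q)$, and so it contains
\[
P\bigl((v,a'),(v,q),(a_1,q);\,c^1,\dots,c^k\bigr).
\]
This tuple is $a$, by the first line of \eqref{eq-P} in coordinate $1$
and by the second line in all other coordinates. As $a\notin M$, we
conclude that $M_{\delta_1}=M$, which is the first assertion. It
follows that $\delta_1$ is transitive: if $(u,v)\in\delta_1$ and
$(v,p),(w,p)\in M$, then $(u,p)\in M$, so $(u,w)\in\delta_1$. It also
follows that $(a_1,c^1_1)\notin\delta_1$, because $c^1\in M$ and
$a\notin M$. Thus $\delta_1$ is a congruence and $\delta_1<\theta_1$.

Now let $\rho>\delta_1$ be a congruence. Choosing
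$(u,v)\in\rho\setminus\delta_1$ and $(v,p)\in M$, we get
$(u,p)\in M_\rho\setminus M$. Hence $a\in M_\rho$, that is,
$(w,a')\in M$ for some $w\equiv_\rho a_1$. Since $c^1=(c^1_1,a')\in M$,
we have $w\equiv_{\delta_1}c^1_1$. Therefore $(a_1,c^1_1)\in\rho$, and
$\rho\ge\theta_1$.
\hfill$\diamond$

\medskip

If some $c\in C$ violated (1), then changing its entries one at a time
would put $a$ in $M$. So (1) holds.

Let $\nu_i:=(\delta_i:\theta_i)$, and let
$\hat\delta_i,\hat\theta_i,\hat\nu_i$ be the inverse images of
$\delta_i,\theta_i,\nu_i$ under $\proj_i\colon\al C\to\al S_i$.
Fix $i\ne j$, and let $\tau$ be the congruence $\Cg(c^i,c^j)$ of
$\al C$. Then
\begin{equation}\label{eq-tau}
\tau\vee\hat\delta_i=\hat\theta_i,\qquad
\tau\vee\hat\delta_j=\hat\theta_j,\qquad
\tau\wedge\hat\delta_i=\tau\wedge\hat\delta_j.
\end{equation}
The first equality holds because the $i$-th entries of $c^i$ and $c^j$
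are $c^i_i$ and $a_i$, and the second is symmetric to it. For the
third, note that $\tau$-related tuples agree outside $\{i,j\}$, since
$c^i$ and $c^j$ do. If $(c,c')\in\tau\wedge\hat\delta_i$, then
replacing the $i$-th entry of $c'$ by $c_i$ yields a tuple in $M$ that
agrees with $c$ outside coordinate $j$. Hence
$c_j\equiv_{\delta_j}c'_j$. The reverse inclusion is symmetric.

By \eqref{eq-pullback} and \eqref{eq-tau}, for every congruence
$\gamma$ of $\al C$,
\[
\gamma\le\hat\nu_i
\iff[\gamma,\tau\vee\hat\delta_i]\le\hat\delta_i
\iff[\gamma,\tau]\le\hat\delta_i
\iff[\gamma,\tau]\le\tau\wedge\hat\delta_i .
\]
The same holds for $j$, with the same last condition. Thus
$\hat\nu_i=\hat\nu_j$, which proves (2).

Since $n\ge3$, there is $l\notin\{i,j\}$, and
$\tau\le\hat\delta_l\le\hat\nu$. Therefore
$\hat\theta_i=\tau\vee\hat\delta_i\le\hat\nu$, so $\theta_i\le\nu_i$.
This says that $\theta_i/\delta_i$ is abelian, so the triple
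$(\delta_i,\theta_i,\nu_i)$ is relevant. Finally, $\tau\le\hat\nu$
gives $c^i_i\equiv_{\nu_i}c^j_i=a_i$. Hence $c^i\in N$, which proves (3).
\end{proof}

\section{Abelian Congruences and Sums}\label{sums}

Call a relevant triple $(\delta,\theta,\nu)$ of a subalgebra
$\al S\le\al A$ \emph{liftable} if $\nu/\delta$ is abelian and, for
every $m\ge1$, there is a homomorphism
$g\colon\al S^m(\nu)\to\al A^s$ such that
\begin{equation}\label{eq-lift}
g(u)=g(v)\quad\text{implies}\quad t_m(u)\equiv_\delta t_m(v).
\end{equation}
The point is that $s$ homomorphisms into $\al A$ determine a sum of
any length in $\al S/\delta$, although $\al S/\delta$ need not belong
to $\SP(\al A)$.

\begin{lm}\label{lm-lift}
Every split relevant triple is liftable.
\end{lm}

\begin{proof}
Let $\alpha,\beta,\kappa$ split the relevant triple
$(\delta,\theta,\nu)$ of $\al S\le\al A$. Then
$[\nu,\nu]=[\alpha\vee\beta,\alpha\vee\beta]
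\le[\alpha,\alpha]\vee\beta=\beta\le\delta$,
so $\nu/\delta$ is abelian.

Put $\al T:=\al S/\kappa$, $\alpha':=\alpha/\kappa$, and
$\beta':=\beta/\kappa$. Then $\alpha'$ is abelian,
$\alpha'\wedge\beta'=0$, and $\alpha'\circ\beta'=\nu/\kappa$ by
Theorem~\ref{thm-d}(3). So for each $(v,w)\in\nu$ there is exactly one
element $v*w\in T$ with
\[
v/\kappa\;\equiv_{\alpha'}\;v*w\;\equiv_{\beta'}\;w/\kappa .
\]
Since $\alpha'$ and $\beta'$ are congruences, uniqueness makes $*$ a
homomorphism $\al S^2(\nu)\to\al T$. Hence
$u\mapsto(u_1*u_1,\dots,u_1*u_m)$ is a homomorphism
$\al S^m(\nu)\to\al T^m(\alpha')$, and
\[
g(u):=t_m(u_1*u_1,\dots,u_1*u_m)
\]
is a homomorphism $\al S^m(\nu)\to\al T$. We have
$g(u)\equiv_{\beta'}t_m(u)/\kappa$ and $\beta\le\delta$, so
\eqref{eq-lift} holds.

It remains to embed $\al T$ in $\al A^s$. The algebra $\al T$ is
nontrivial, lies in $\SP(\al A)$, and has at most $s$ elements. Choose
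homomorphisms $\al T\to\al A$ one at a time, each separating two
elements not separated by the earlier ones. Fewer than $s$ of them
separate all elements, and repeating one as needed gives the embedding.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{mainthm-sec}

By Lemma~\ref{lm-lift}, Theorem~\ref{thm-main} is a special case of
the next statement, in which $r$ has the same meaning.

\begin{thm}\label{thm-liftable}
If all relevant triples of all subalgebras of $\al A$ are liftable,
then $\al A$ is dualized by its compatible relations of arity at most $r$.
\end{thm}

\begin{proof}
Let $\al B\in\SP(\al A)$ be finite, and let
$f\colon\Hom(\al B,\al A)\to A$ preserve the compatible relations of
arity at most $r$. By Theorem~\ref{thm-WZ} it is enough to show that
$f$ is an evaluation on the finite set $\Hom(\al B,\al A)$. Suppose it
is not, and let $\{x_1,\dots,x_n\}$ be a set of least size on which
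$f$ is not an evaluation. Then $n>r$.

Let $\al C\le\al A^n$ be the image of $(x_1,\dots,x_n)$, and let
$a:=(f(x_1),\dots,f(x_n))$. By the choice of the $x_i$,
Lemma~\ref{lm-common} applies to $\al C$ and $a$. We use its notation.

Each $\nu_i/\delta_i$ is abelian, so the $\nu_i/\delta_i$-class $G_i$
of $a_i/\delta_i$ is an abelian group with zero $a_i/\delta_i$.

\begin{clm}\label{clm-char}
There are characters $\chi_i\colon G_i\to\mathbb Q/\mathbb Z$ such that
\[
\sum_{i=1}^n\chi_i(c_i/\delta_i)\ne0\qquad\text{for all $c\in N$.}
\]
\end{clm}

\noindent{\it Proof of Claim~\ref{clm-char}.}
The congruence class $N$ is closed under the idempotent term $d$.
Hence its image $\bar N$ in $G:=\prod_{i=1}^nG_i$ is nonempty and
closed under $u-v+w$, so it is a coset of a subgroup $K$.
By Lemma~\ref{lm-common}(1), $\bar N$ is a nonzero element of the
finite abelian group $G/K$, so some character of $G/K$ does not vanish
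on it. Pull this character back to $G$, and let $\chi_i$ be its
restriction to the factor $G_i$.
\hfill$\diamond$

\medskip

Let $\iota_i\colon\al C/\hat\nu\to\al S_i/\nu_i$ be the isomorphism
induced by $\proj_i$, and put $m:=s+2$.

\begin{clm}\label{clm-types}
Some $m$ indices $i$ have the same quintuple
$(\al S_i,\delta_i,a_i,\chi_i,\iota_i)$.
\end{clm}

\noindent{\it Proof of Claim~\ref{clm-types}.}
The pair $(\al S_i,\delta_i)$ is given by a partition of a subset of
$A$. These correspond to the partitions of an $(s+1)$-element set, so
there are at most $(s+1)!$ of them. The pair determines $\nu_i$. There
are then at most $s$ choices for $a_i$, at most $|G_i|\le s$ for
$\chi_i$, and at most $s!$ for $\iota_i$. Thus there are at most
$s^2\,s!\,(s+1)!$ quintuples, while $n>r\ge(s+1)\cdot s^2\,s!\,(s+1)!$.
\hfill$\diamond$

\medskip

We may assume that these indices are $1,\dots,m$. Write
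$\al S,\delta,\nu,o,\chi$ for the common values of
$\al S_i,\delta_i,\nu_i,a_i,\chi_i$ ($i\le m$). Since
$\iota_1=\dots=\iota_m$, the first $m$ entries of any tuple in $C$ are
$\nu$-related. So $(x_1,\dots,x_m)$ maps $\al B$ into $\al S^m(\nu)$.
Take $g\colon\al S^m(\nu)\to\al A^s$ as in \eqref{eq-lift}, and define
$y_1,\dots,y_s\in\Hom(\al B,\al A)$ by
\[
(y_1,\dots,y_s):=g\circ(x_1,\dots,x_m).
\]
The sets
\[
\{y_1,\dots,y_s,\,x_1,\,x_{m+1},\dots,x_n\}
\quad\text{and}\quad
\{y_1,\dots,y_s,\,x_1,\dots,x_m\}
\]
have at most $n-1$ and at most $2s+2\le r<n$ elements, respectively.
By the minimality of $n$, the map $f$ is evaluation at some $b$ on the
first set and at some $b'$ on the second. Let
$c:=(x_1(b),\dots,x_n(b))\in C$. Then $c_1=a_1=o$, so $c\in N$ by
Lemma~\ref{lm-common}(2) and (3). Also $c_i=a_i$ for $i>m$. Since
$y_j(b)=f(y_j)=y_j(b')$ for all $j$,
\[
g(c_1,\dots,c_m)=g\bigl(x_1(b'),\dots,x_m(b')\bigr)=g(o,\dots,o).
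\]
By \eqref{eq-lift}, $t_m(c_1,\dots,c_m)\equiv_\delta o$. As $c_1=o$,
equation \eqref{eq-sum} in $\al S/\delta$ turns this into
$c_1/\delta+\dots+c_m/\delta=0$ in $G_1$. Therefore
\[
\sum_{i=1}^n\chi_i(c_i/\delta_i)
=\chi(c_1/\delta+\dots+c_m/\delta)+\sum_{i>m}\chi_i(a_i/\delta_i)=0,
\]
contrary to Claim~\ref{clm-char}.
\end{proof}

\section{An Application}\label{appl}

Idziak showed that the symmetric group $S_3$ is no longer dualizable
once all of its elements are named by constants; see
\cite[Section~6]{ks}. Theorem~\ref{thm-liftable} shows that a direct
factor of order two restores dualizability, although it does not
restore the split centralizer condition. Let $C_2$ be the two-element
group, written multiplicatively.

\begin{thm}\label{thm-example}
Let $\al A$ be the group $C_2\times S_3$ expanded by constants for the
six elements of $\{1\}\times S_3$. Then $\al A$ has a Maltsev term,
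generates a residually small variety, and is dualizable, but it fails
the split centralizer condition.
\end{thm}

\begin{proof}
The Maltsev term $d(x,y,z)=xy^{-1}z$ is a difference term and, with two
dummy variables, a $(1,1)$-parallelogram term. Each member of the
variety generated by $\al A$ has the same congruences as its group
reduct. These reducts lie in the variety generated by $S_3$, which is
residually small because $S_3$ has abelian Sylow subgroups
\cite[Chapter~10]{fm}. The subalgebras of $\al A$ are $\al A$ and
$\al S_0:=\{1\}\times S_3$.

Let $(\delta,\theta,\nu)$ be a relevant triple of
$\al S\in\{\al S_0,\al A\}$. As a group, $\al S/\delta$ is isomorphic
to $S_3$ or to $C_2$. In the first case $\nu$ is the congruence of the
abelian normal subgroup $S\cap(C_2\times A_3)$. So the triple is split
by $(\alpha,\beta,\kappa)=(\nu,0,0)$, and hence is liftable. In the
second case $\nu=1$, and $\nu/\delta$ is abelian. Let
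$\phi\colon S\to C_2$ be the group homomorphism with kernel congruence
$\delta$, and let $\sigma\colon A\to S_3$ be the second projection.
The map
\[
h\colon S^m\to A,\qquad
h(u):=\Bigl(\,\prod_{j=1}^m\phi(u_1)^{-1}\phi(u_j),\ \sigma(u_1)\Bigr)
\]
is a group homomorphism, and it preserves the six constants. Moreover,
$\phi(t_m(u))$ is the product of $\phi(u_1)$ and the first entry of
$h(u)$. Hence $g(u):=(u_1,h(u),\dots,h(u))\in A^{12}$ satisfies
\eqref{eq-lift}. All relevant triples are therefore liftable, and
$\al A$ is dualizable by Theorem~\ref{thm-liftable}.

The split centralizer condition fails for the reason given in
\cite[Section~6]{ks} for Idziak's algebra. Let $\delta$ be the
congruence of $\al S_0$ determined by $A_3$, and suppose that
$\alpha,\beta,\kappa$ split the relevant triple $(\delta,1,1)$. The six
constants are distinct in every nontrivial member of $\SP(\al A)$, and
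$\kappa\le\delta$, so $\kappa=0$. Then $\alpha$ is abelian, so
$\alpha\le\delta$. This gives $1=\alpha\vee\beta\le\delta$, which is false.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bimmvw}
J. Berman, P. Idziak, P. Markovi\'c, R. McKenzie, M. Valeriote, and
R. Willard, \emph{Varieties with few subalgebras of powers},
Trans. Amer. Math. Soc. \textbf{362} (2010), 1445--1473.

\bibitem{clark-davey}
D. M. Clark and B. A. Davey,
\emph{Natural Dualities for the Working Algebraist},
Cambridge Studies in Advanced Mathematics 57,
Cambridge University Press, 1998.

\bibitem{dhm}
B. A. Davey, L. Heindorf, and R. McKenzie,
\emph{Near unanimity: an obstacle to general duality theory},
Algebra Universalis \textbf{33} (1995), 428--439.

\bibitem{fm}
R. Freese and R. McKenzie,
\emph{Commutator Theory for Congruence Modular Varieties},
London Math. Soc. Lecture Note Series 125,
Cambridge University Press, 1987.

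\bibitem{gillibert}
P. Gillibert, \emph{Finite Abelian algebras are dualizable},
arXiv:1503.02651.

\bibitem{kms}
K. A. Kearnes, C. Meredith, and \'A. Szendrei,
\emph{Neutrabelian algebras}, arXiv:2007.07198.

\bibitem{parallelogram}
K. A. Kearnes and \'A. Szendrei,
\emph{Clones of algebras with parallelogram terms},
Internat. J. Algebra Comput. \textbf{22} (2012), 1250005.

\bibitem{ks}
K. A. Kearnes and \'A. Szendrei,
\emph{Dualizable algebras with parallelogram terms},
Algebra Universalis \textbf{76} (2016), 497--539.
Our references are to the preprint, arXiv:1502.02192.

\bibitem{moore}
M. Moore,
\emph{Naturally dualizable algebras omitting types 1 and 5 have a cube
term}, arXiv:1403.7677.

\bibitem{willard}
R. Willard, \emph{New tools for proving dualizability},
in: Dualities, Interpretability and Ordered Structures (Lisbon, 1997),
Centro de \'Algebra da Universidade de Lisboa, 1999, 69--74.

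\bibitem{zadori}
L. Z\'adori, \emph{Natural duality via a finite set of relations},
Bull. Austral. Math. Soc. \textbf{51} (1995), 469--478.

\end{thebibliography}

\end{document}
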